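\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\NA}{\operatorname{NA}}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Norm-attaining second adjoints by Baire category]{Norm-attaining second adjoints on $c_0$ and $\ell_1$ by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
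Dantas, Jung and Mart\'in recently proved that the second adjoint of every operator on $c_0$, and of every operator on $\ell_1$, attains its norm. We deduce both statements in a few lines from one application of Baire's theorem to sequences of signs. The argument uses neither disjointly supported perturbations nor the structure of $\ell_\infty^*$, and it applies to operators from any Banach space into $\ell_1$. We also give a short proof of their classification for the hyperplanes of $c$ that are preduals of $\ell_1$.
\end{abstract}

\maketitle

\section{Introduction}

By James' theorem, every non-reflexive Banach space carries a functional that does not attain its norm. Ostrovskii asked whether, similarly, every infinite-dimensional Banach space carries an operator that does not attain its norm; see \cite{DJM} for the history. This note concerns the version of that question for second adjoints.

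All spaces are real, and $\cL(X,Y)$ is the space of bounded linear operators from $X$ to $Y$. Following \cite{DJM}, we write $\NA_k(X,Y)$ for the set of those $T\in\cL(X,Y)$ whose $k$-th adjoint attains its norm. Lindenstrauss \cite{Lin} proved that $\NA_2(X,Y)$ is always dense in $\cL(X,Y)$, and Zizler \cite{Ziz} proved the same for $\NA_1(X,Y)$. Dantas, Jung and Mart\'in asked for more than density.

\begin{problem}[{\cite[Problem 3]{DJM}}]
Can $\NA_2(X,X)$ be the whole of $\cL(X,X)$ when $X$ is infinite-dimensional?
\end{problem}

Their main theorem says that it can, for $X=c_0$ and for $X=\ell_1$. Our purpose is to give a simpler proof of that theorem.

\subsection{Main results and organization}

\subsubsection{The spaces $c_0$ and $\ell_1$}
Section~\ref{sec:main} contains a self-contained proof of the following statement. Taking $X=\ell_1$ in it gives \cite[Theorem A]{DJM}.

\begin{introthm}[Theorems \ref{thm:c0} and \ref{thm:l1}]\label{thm:A}
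For every Banach space $X\neq\{0\}$,
\[
\cL(c_0,c_0)=\NA_2(c_0,c_0)\qquad\text{and}\qquad \cL(X,\ell_1)=\NA_2(X,\ell_1).
\]
\end{introthm}

The proof in \cite{DJM} recursively constructs a disjointly supported perturbation of a subsequence, and builds a norming functional from it. For $\ell_1$ it then establishes an asymptotic additivity of the norm, computes the norm of a singular functional on $\ell_\infty$, and uses that $c_0$ is an $M$-ideal in $\ell_\infty$.

None of these steps is needed here. A generic sequence of signs already norms a coordinatewise null sequence of $\ell_1$, in the sense of upper limits (Lemma~\ref{lem:signs}). This is the whole proof for $c_0$. For $\ell_1$, one adds that the property survives a change of finitely many signs, and the triangle inequality does the rest.

Both ideas have precedents. Lemma~\ref{lem:signs} adapts the classical category proof of Schur's theorem \cite[Proposition V.5.2]{Con}, and the existence statement in it also follows from \cite[Corollary 3.2]{DJM}. Splitting off the coordinatewise limit of a maximizing sequence is the first step of the proof for $\ell_1$ in \cite{DJM}. Earlier, Kalenda and Spurn\'y \cite[proof of Theorem 1.3]{KS} tested such a sequence against the signs of its limit followed by the signs of a sliding hump, obtaining an estimate up to $\varepsilon$. In our argument one tail of signs serves for all initial segments, which is why the norm is attained exactly. We use no result of these works in the proofs.

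\subsubsection{Hyperplanes of $c$}
For $\alpha\in S_{\ell_1}$ let
\[
W_\alpha=\Bigl\{x\in c\colon \alpha_1\lim_k x_k+\sum_{k\geq1}\alpha_{k+1}x_k=0\Bigr\}.
\]
In Section~\ref{sec:hyper}, the same lemma and two explicit operators give the companion result \cite[Theorem B]{DJM}, which can be stated as follows.

\begin{introthm}[Theorem \ref{thm:hyper}]\label{thm:B}
Assume that $W_\alpha^*\equiv W_\beta^*\equiv\ell_1$. Then $\cL(W_\alpha,W_\beta)=\NA_2(W_\alpha,W_\beta)$ if and only if $W_\beta\equiv c_0$ and either $W_\alpha\equiv c$ or $\alpha$ has finite support.
\end{introthm}

The compactness and renorming theorems of \cite{DJM} are independent of these two results and are not treated here.

\subsection{Further notation}
The closed unit ball and the unit sphere of $X$ are $B_X$ and $S_X$, and $\equiv$ means linear isometry. The unit vectors of any sequence space are denoted by $e_n$, and $\sign 0=1$. For $\zeta\in\ell_\infty$ and $a\in\ell_1$ we write $\zeta(a)=\sum_k\zeta_k a(k)$. The set
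\[
\Omega=\{-1,1\}^{\N}\subseteq S_{\ell_\infty}
\]
carries the product topology, which is compact and metrizable. For each $a\in\ell_1$ the map $\zeta\mapsto\zeta(a)$ is continuous on $\Omega$, because the series converges uniformly.

When $X^*$ and $Y^*$ are identified with $\ell_1$, the \emph{rows} of $T\in\cL(X,Y)$ are the vectors $a_n=T^*e_n\in\ell_1$. Since $\|T\|=\|T^*\|$ and $(T^{**}\zeta)_n=\zeta(a_n)$, we have
\begin{equation}\label{eq:rows}
\|T\|=\sup_n\|a_n\|\qquad\text{and}\qquad \|T^{**}\zeta\|=\sup_n|\zeta(a_n)|\quad(\zeta\in\ell_\infty).
\end{equation}

\section{Norm-attaining second adjoints on $c_0$ and $\ell_1$}\label{sec:main}

Both parts of Theorem~\ref{thm:A} come from the next lemma.

\begin{lemma}\label{lem:signs}
If a bounded sequence $(a_n)$ in $\ell_1$ tends to $0$ coordinatewise, then there is $\zeta\in\Omega$ with $\limsup_n\zeta(a_n)=\limsup_n\|a_n\|$.
\end{lemma}

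\begin{proof}
Put $r=\limsup_n\|a_n\|$ and consider the open sets
\[
G_j=\{\zeta\in\Omega\colon \zeta(a_n)>r-1/j\text{ for some }n\geq j\}\qquad(j\in\N).
\]
Each $G_j$ is dense. Indeed, if given signs $\zeta_1,\dots,\zeta_m$ are continued by $\zeta_k=\sign a_n(k)$ for $k>m$, then
\[
\zeta(a_n)\geq\|a_n\|-2\sum_{k\leq m}|a_n(k)|,
\]
and the right-hand side has upper limit $r$, so it exceeds $r-1/j$ for some $n\geq j$. By Baire's theorem there is $\zeta\in\bigcap_jG_j$. It satisfies $\limsup_n\zeta(a_n)\geq r$, and the reverse inequality is trivial.
\end{proof}

\subsection{The target space $c_0$}

\begin{theorem}\label{thm:c0}
$\cL(c_0,c_0)=\NA_2(c_0,c_0)$.
\end{theorem}

\begin{proof}
Let $(a_n)$ be the rows of $T\in\cL(c_0,c_0)$, and recall \eqref{eq:rows}. If $\|a_n\|=\|T\|$ for some $n$, then $T^{**}$ attains its norm at $\sign a_n$. Otherwise $\limsup_n\|a_n\|=\|T\|$. Since $a_n(k)=(Te_k)_n\to0$ for each $k$, Lemma~\ref{lem:signs} gives $\zeta\in\Omega$ with
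\[
\|T^{**}\zeta\|\geq\limsup_n\zeta(a_n)=\|T\|.\qedhere
\]
\end{proof}

\subsection{The target space $\ell_1$}

\begin{theorem}\label{thm:l1}
$\cL(X,\ell_1)=\NA_2(X,\ell_1)$ for every Banach space $X\neq\{0\}$.
\end{theorem}

\begin{proof}
Let $0\neq T\in\cL(X,\ell_1)$ and choose $x_n\in B_X$ with $\|Tx_n\|\to\|T\|$. Passing to a subsequence, we may assume that $(Tx_n)$ converges coordinatewise to some $y\in\ell_1$. By the triangle inequality,
\[
r:=\limsup_n\|Tx_n-y\|\geq\|T\|-\|y\|.
\]
Lemma~\ref{lem:signs} gives $\zeta\in\Omega$ and a further subsequence along which $\zeta(Tx_n-y)\to r$. Let $x^{**}\in B_{X^{**}}$ be a weak$^*$ cluster point of this last subsequence of $(x_n)$.

Form $\zeta^m\in\Omega$ by replacing the first $m$ coordinates of $\zeta$ with those of $\sign y$. As $Tx_n-y\to0$ coordinatewise, we still have $\zeta^m(Tx_n-y)\to r$. Hence
\[
\|T^{**}x^{**}\|\geq x^{**}(T^*\zeta^m)=\lim_n\zeta^m(Tx_n)=\zeta^m(y)+r.
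\]
Letting $m\to\infty$ yields $\|T^{**}x^{**}\|\geq\|y\|+r\geq\|T\|$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}. Applying Theorem~\ref{thm:l1} to $T^*$, we obtain an extension of the equality $\cL(c,c)=\NA_3(c,c)$ of \cite{DJM}.

\begin{corollary}
If $X^*\equiv\ell_1$, then $\cL(X,Y)=\NA_3(X,Y)$ for every Banach space $Y\neq\{0\}$.
\end{corollary}

\begin{remark}
The set $\bigcap_jG_j$ is a dense $G_\delta$. Thus, unless some row of $T\in\cL(c_0,c_0)$ has norm $\|T\|$, the operator $T^{**}$ attains its norm at every point of a residual subset of $\Omega$.
\end{remark}

\begin{remark}
The variants of Theorem~\ref{thm:A} recorded in \cite{DJM} are covered too. The proof of Theorem~\ref{thm:l1} works for the target $\ell_1(\Gamma)$, because the vectors $Tx_n$ are supported on one countable set.

Now let $X$ be the $c_0$-sum of a family $(E_\gamma)_{\gamma\in\Gamma}$ of non-zero finite-dimensional spaces, for instance $c_0(\Gamma)$. Lemma~\ref{lem:signs} holds in $X^*$ with the compact Hausdorff space $\prod_\gamma B_{E_\gamma}=B_{X^{**}}$ in place of $\Omega$: use finite subsets of $\Gamma$ for initial segments, and norming vectors for signs. Given $T\in\cL(X,X)$, let $a_\gamma$ be an element of largest norm in $T^*(S_{E_\gamma^*})$, so that $\|T\|=\sup_\gamma\|a_\gamma\|$. If this supremum is attained, then $T^*$, and hence $T^{**}$, attains its norm. If not, there are distinct $\gamma_n$ with $\|a_{\gamma_n}\|\to\|T\|$. The sequence $(a_{\gamma_n})$ is weak$^*$ null, hence coordinatewise null, and the lemma gives $T\in\NA_2(X,X)$.
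\end{remark}

\section{Norm-attaining second adjoints on hyperplanes of $c$}\label{sec:hyper}

We use the following classification by Casini, Miglierina and Piasecki.

\begin{fact}[{\cite[Theorem 1.2]{CMP}}]\label{fact:CMP}
Let $\alpha\in S_{\ell_1}$. Then $W_\alpha^*\equiv\ell_1$ if and only if $|\alpha_j|\geq1/2$ for some $j$. Moreover, $W_\alpha\equiv c$ if and only if this holds for some $j\geq2$, and $W_\alpha\equiv c_0$ if and only if $|\alpha_1|=1$.
\end{fact}

To treat all cases together, for $\eta\in B_{\ell_1}$ put
\[
V_\eta=\Bigl\{x\in c\colon\lim_kx_k=\sum_k\eta_kx_k\Bigr\}.
\]
Then $V_0=c_0$, and $x\mapsto(\lim_kx_k,x_1,x_2,\dots)$ is an isometry of $c$ onto $V_{e_1}$. By Fact~\ref{fact:CMP}, every other $W_\alpha$ with dual $\ell_1$ equals $V_\eta$ for the non-zero vector $\eta=-(\alpha_2,\alpha_3,\dots)/\alpha_1\in B_{\ell_1}$.

The pairing $a(x)=\sum_ka(k)x_k$ identifies $V_\eta^*$ isometrically with $\ell_1$. We recall the argument from \cite[proof of Theorem 4.3]{CMP}. Every functional on $V_\eta$ extends to $c$, so it has the form $x\mapsto s\lim_kx_k+b(x)=(s\eta+b)(x)$ with $s\in\mathbb R$ and $b\in\ell_1$. Given $a\in\ell_1$ and a large $m$, the sequence
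\[
x=(\sign a(1),\dots,\sign a(m),L,L,\dots),\qquad L=\frac{\sum_{k\leq m}\eta_k\sign a(k)}{1-\sum_{k>m}\eta_k}\in[-1,1],
\]
lies in $B_{V_\eta}$, and $a(x)\to\|a\|$ as $m\to\infty$. So \eqref{eq:rows} applies to operators between these spaces, with rows given by $a_n(x)=(Tx)_n$.

Theorem~\ref{thm:B} is therefore a consequence of the next statement. The two operators in its proof are variants of those in \cite[Section 3]{DJM}, whose rows also consist of a fixed vector plus a moving bump.

\begin{theorem}\label{thm:hyper}
Let $\eta,\theta\in B_{\ell_1}$. Then $\cL(V_\eta,V_\theta)=\NA_2(V_\eta,V_\theta)$ if and only if $\theta=0$ and $\eta$ has finite support.
\end{theorem}

\begin{proof}
\underline{Case 1}: $\theta=0$ and $\eta_k=0$ for all $k>m$. Let $T\in\cL(V_\eta,c_0)$ have rows $(a_n)$. As in Theorem~\ref{thm:c0}, we may assume that no row has norm $\|T\|$. Pass to a subsequence along which $\|a_n\|\to\|T\|$ and $a_n\to y$ coordinatewise. For $k>m$ we have $e_k\in V_\eta$, so $y(k)=\lim_n(Te_k)_n=0$. Apply Lemma~\ref{lem:signs} to $(a_n-y)$, and replace the first $m$ of the resulting signs with those of $\sign y$. This gives $\zeta\in\Omega$ with
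\[
\|T^{**}\zeta\|\geq\limsup_n\zeta(a_n)=\|y\|+\limsup_n\|a_n-y\|\geq\|T\|.
\]

\underline{Case 2}: $\theta=0$ and $\eta$ has infinite support. Choose indices $p_1<p_2<\cdots$ at which $\eta$ is non-zero and has the same sign, and put
\[
a_n=\eta+e_{p_n}-2e_{p_{n+1}}.
\]
Then $a_n(x)\to0$ for every $x\in V_\eta$, so the $a_n$ are the rows of an operator $T\in\cL(V_\eta,c_0)$. Since $\|a_n\|\leq\|\eta\|+3$ and $\|a_n\|\to\|\eta\|+3$, we have $\|T\|=\|\eta\|+3$. If $T^{**}$ attained its norm at $\zeta\in B_{\ell_\infty}$, then $|\zeta(\eta)|=\|\eta\|$, so $\zeta_{p_n}$ would not depend on $n$. But then $|\zeta(a_n)|\leq\|\eta\|+1$ for all $n$, a contradiction.

\underline{Case 3}: $\theta_m\neq0$ for some $m$. For a suitable $t\in\mathbb R$, the sequence $w$ with $w_m=t$ and all other coordinates $1$ belongs to $V_\theta$. For each $n$, choose a norm-one $v_n\in c_0$ that is supported in $\{m+2n-1,m+2n\}$, has a coordinate equal to $1$, and satisfies $\theta(v_n)=0$. Thus $v_n\in V_\theta$. Take $u\in\ell_1$ with strictly positive coordinates and $\|tu\|\leq2$, and define $T\in\cL(V_\eta,V_\theta)$ by
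\[
Tx=u(x)\,w+\sum_{n\geq1}(x_n-x_{n+1})\,v_n.
\]
The series converges in norm because $x_n-x_{n+1}\to0$ and the $v_n$ have disjoint supports. The $m$-th row of $T$ is $tu$. Every other row has the form $u+\lambda(e_n-e_{n+1})$ with $|\lambda|\leq1$, and $\lambda=1$ occurs for each $n$. Hence $\|T\|=\|u\|+2$, whereas
\[
\|T^{**}\zeta\|\leq\max\Bigl\{2,\ |\zeta(u)|+\sup_n|\zeta_n-\zeta_{n+1}|\Bigr\}\qquad(\zeta\in B_{\ell_\infty}).
\]
The right-hand side is always smaller than $\|u\|+2$: either $|\zeta(u)|<\|u\|$, or $\zeta$ is constant and the supremum vanishes. So $T\notin\NA_2(V_\eta,V_\theta)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CMP}
E.~Casini, E.~Miglierina and \L.~Piasecki, \emph{Hyperplanes in the space of convergent sequences and preduals of $\ell_1$}, Canad. Math. Bull. \textbf{58} (2015), 459--470.

\bibitem{Con}
J.~B.~Conway, \emph{A Course in Functional Analysis}, 2nd ed., Graduate Texts in Mathematics 96, Springer, New York, 1990.

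\bibitem{DJM}
S.~Dantas, M.~Jung and M.~Mart\'in, \emph{On operators whose adjoints or second adjoints attain their norms}, preprint (2026), arXiv:2609.00794.

\bibitem{KS}
O.~F.~K.~Kalenda and J.~Spurn\'y, \emph{On a difference between quantitative weak sequential completeness and the quantitative Schur property}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3435--3444.

\bibitem{Lin}
J.~Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. \textbf{1} (1963), 139--148.

\bibitem{Ziz}
V.~Zizler, \emph{On some extremal problems in Banach spaces}, Math. Scand. \textbf{32} (1973), 214--224.

\end{thebibliography}

\end{document}
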